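# Mordell–Weil Ranks and Isogenies over Function Fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An isogeny theorem asserts that some arithmetic invariant of an abelian variety determines it up to isogeny. The model is the theorem of Tate, Zarhin and Faltings, where the invariant is the Galois module of torsion points. When the torsion is discarded from the algebraic points, what remains is a sum of Artin representations, whose multiplicities are governed by the Mordell–Weil ranks over finite extensions. In their survey of Faltings' work [ZP], Zarhin and Parshin asked whether this second module also remembers the variety.

**Question.** Let $A$ and $B$ be abelian varieties over $K$. If $\operatorname{rk}A(L)=\operatorname{rk}B(L)$ for every finite extension $L/K$, are $A$ and $B$ isogenous over $K$?

They had number fields in mind, but the question makes sense over every infinite finitely generated field.

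Kisilevsky [Ki] showed that, for elliptic curves over $\mathbb Q$, the parities of the analytic ranks over quadratic fields determine the conductor up to squares. Mazur and Rubin [MR] studied a variant for Selmer groups of quadratic twists. Chiu [C] proved that two elliptic curves are isogenous if their $\ell$-Selmer ranks agree over all finite extensions, for almost all $\ell$. Bell [B] constructed non-isomorphic abelian varieties with isomorphic Mordell–Weil groups over all number fields, so isogeny is the most that one can ask for. We know of no earlier answer to the question in arbitrary dimension over any such field.

We shall answer it affirmatively, in every dimension and characteristic, **for all infinite finitely generated fields other than number fields** (Theorem 5.2). It is enough that the difference of the ranks be bounded. The number field case is not settled here.

The proof rests on the pairing
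$$\langle A,B\rangle=\operatorname{rk}\operatorname{Hom}_K(A,B),$$
for which non-isogenous simple abelian varieties are orthogonal. We show that Mordell–Weil ranks compute this pairing. Given $A$ and $B$, we construct a finite separable extension $L/K$ with
$$0\le \operatorname{rk}B(L)-\operatorname{rk}B(K)-\langle A,B\rangle\le 4\dim B .$$
The error does not depend on $A$, and it is zero unless $K$ is a global function field (Theorem 5.1). Replacing $A$ by a high power makes it negligible.

The field $L$ is the function field of a complete intersection curve on a model of $A$. The lower bound is a Lefschetz theorem of a familiar kind (see [KL]). When the field of constants is infinite, the upper bound follows from Serre's form of Hilbert's irreducibility theorem [S2, §10.6]. This part is close to the specialization theorems of André [An], Ambrosi [Am] and Keller [Ke], and to Fakhruddin's theorem on generic curves [Fk].

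The main difficulty is a finite field of constants, where Hilbert's theorem is unavailable and the curves may carry unwanted points. There we bound the number of such points by showing that a certain monodromy group is large. We do this by computing moments of Frobenius traces from the orthogonality relations. That technique is due to Katz [K2] and relies on Larsen's conjecture, proved by Guralnick and Tiep [GT]. Katz [K1] also used large monodromy to control ranks in families of twists.

## 2. Preliminaries

Let $k$ be a finitely generated field, $\bar k$ an algebraic closure, $G_k=\operatorname{Aut}(\bar k/k)$, and $\ell$ a prime invertible in $k$. For a $k$-scheme $T$, put $\bar T=T\times_k\bar k$. We identify lisse $\ell$-adic sheaves on a connected $T$ with representations of $\pi_1(T)$, and the word *geometric* refers to $\pi_1(\bar T)$. Frobenius always means geometric Frobenius.

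For a representation $M$, let $\mu(M)$ be the multiplicity of the trivial representation among its composition factors. This is additive in exact sequences and is unchanged by duality. If $k$ is finite and $M$ is a $G_k$-module, then $\mu(M)$ is the multiplicity of $1$ as a root of the characteristic polynomial of Frobenius.

Every sheaf below extends to a model of finite type over $\mathbb Z[1/\ell]$. Its weights are those of such an extension, after shrinking the model. A $G_k$-module of weights $\le-1$ has $\mu=0$. Mordell–Weil groups over finitely generated fields are finitely generated [LN].

**Proposition 2.1** (Faltings [F], Zarhin and Mori; see [Z]). *Let $A,B$ be abelian varieties over a finitely generated field $K$ of characteristic different from $\ell$. Then $V_\ell A$ is a semisimple $G_K$-module, and*
$$\operatorname{Hom}_K(A,B)\otimes\mathbb Q_\ell=\operatorname{Hom}_{G_K}(V_\ell A,V_\ell B).$$

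**Proposition 2.2** (Deligne [D, 3.3.1, 3.4.1, 1.3.9]).

(a) *If $f$ is separated of finite type and $\mathcal F$ is mixed of weights $\le w$, then $R^if_!\mathcal F$ is mixed of weights $\le w+i$.*

(b) *Let $T$ be smooth and geometrically connected over a finite field. A mixed lisse sheaf on $T$ has a weight filtration by lisse subsheaves. A pure lisse sheaf is geometrically semisimple, and the identity component of its geometric monodromy group is semisimple.*

Fix an isomorphism $\bar{\mathbb Q}_\ell\simeq\mathbb C$. Let $T$ be as in (b), and let $\mathcal F$ be lisse and pure of weight $0$, with trace function $t_{\mathcal F}$. For finite extensions $F$ of the base field, (a) and the trace formula give
$$\frac1{|T(F)|}\sum_{x\in T(F)}t_{\mathcal F}(x)=\operatorname{Tr}\big(\operatorname{Frob}_F\mid \mathcal F_{\pi_1(\bar T)}\big)+O(|F|^{-1/2}).\tag{2.1}$$
The eigenvalues on the right lie on the unit circle, so suitable powers of them are simultaneously close to $1$. Hence, if the left side converges as $|F|\to\infty$, its limit is the dimension of the geometric invariants of $\mathcal F$.

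The trace function of $\mathcal F^\vee$ is $\overline{t_{\mathcal F}}$. In particular, $\mathcal F$ is geometrically irreducible if and only if the mean of $|t_{\mathcal F}|^2$ tends to $1$.

**Proposition 2.3** (Serre [S2, §10.6], [S1]). *Let $\Pi$ be a compact $\ell$-adic Lie group and $U$ a dense open subset of an affine space over $k$.*

(a) *There is an open normal subgroup $\Phi\subset\Pi$ such that no proper closed subgroup of $\Pi$ maps onto $\Pi/\Phi$.*

(b) *If $k$ is infinite and $\pi_1(U)\to\Pi$ is a continuous surjection, then some $u\in U(k)$ induces a surjection $G_k\to\Pi$.*

(c) *If $k$ is finite, every non-empty open conjugation-invariant subset of $\pi_1(U)$ contains the Frobenius of a closed point.*

Part (b) follows from (a) because infinite finitely generated fields are Hilbertian. Part (c) is the Chebotarev density theorem.

**Proposition 2.4** (Bertini; see [J, 6.3 and 6.7]). *Let $T$ be a smooth irreducible variety of dimension $n+1$ over $\bar k$, with an unramified morphism to an affine space. For all $n$-tuples of affine-linear functions in a dense open set, the scheme of their common zeros on $T$ is a smooth irreducible curve.*

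**Proposition 2.5** (Guralnick–Tiep [GT, Theorem 1.4]). *Let $E=\mathbb C^N$ with $N\ge8$, and let $\mathcal G$ be $GL(E)$, $O(E)$ or $Sp(E)$. Let $G\subset\mathcal G$ be a Zariski closed subgroup with reductive identity component. Suppose that $\dim\operatorname{End}_G(E^{\otimes4})$ is $24$ in the first case, or $105$ in the other two. Then $G\supset[\mathcal G,\mathcal G]$.*

The numbers $24$ and $105$ are the values of $\dim\operatorname{End}_{\mathcal G}(E^{\otimes4})$ given by classical invariant theory.

## 3. Curves on an abelian scheme

From now on, $K$ is finitely generated and of positive transcendence degree over its prime field. Choose a separating transcendence basis. Let $k$ be the algebraic closure in $K$ of the field generated by all but one of its members. Then $K=k(X)$ for a smooth geometrically connected affine curve $X$ over $k$. The field $k$ is finite precisely when $K$ is a global function field.

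Let $A$ and $B$ be abelian varieties over $K$, of dimensions $n\ge1$ and $g$. After shrinking $X$, they extend to abelian schemes $\mathcal A$ and $\mathcal B$ over $X$. Let $V$ denote the lisse sheaf $V_\ell\mathcal B$ on $X$, and also its pullbacks. It is pure of weight $-1$, and a polarization gives $V\simeq V^\vee(1)$.

Let $T$ be a smooth separated $k$-scheme of finite type and pure dimension $e$, with a morphism to $X$. Define
$$h(T)=\mu\big(H^1(\bar T,V)\big)=\mu\big(H_c^{2e-1}(\bar T,V)(e-1)\big).$$
The two expressions agree by Poincaré duality.

**Lemma 3.1.** (a) *The number $h(T)$ is unchanged if $T$ is replaced by a dense open subset, or by a vector bundle over $T$.*

(b) *We have $h(\mathcal A)\le h(X)+\langle A,B\rangle$.*

*Proof.* (a) Let $T'\subset T$ be dense and open, with complement $Z$. Since $\dim Z\le e-1$, there is an exact sequence
$$H^{2e-2}_c(\bar Z,V)\to H_c^{2e-1}(\bar T',V)\to H_c^{2e-1}(\bar T,V)\to0 .$$
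After twisting by $e-1$, the first term has weights $\le-1$. This proves the first assertion. The second is homotopy invariance.

(b) The Leray spectral sequence of $\mathcal A\to X$ gives
$$0\to H^1(\bar X,V)\to H^1(\bar{\mathcal A},V)\to\operatorname{Hom}_{\pi_1(\bar X)}(V_\ell A,V_\ell B).$$
By Proposition 2.1, and since tensor products of semisimple representations are semisimple in characteristic zero, $\operatorname{Hom}(V_\ell A,V_\ell B)$ is a semisimple $G_K$-module. The last term of the sequence is a submodule of it. Its $\mu$ is therefore the dimension of its invariants, which is $\langle A,B\rangle$. ∎

Choose a dense affine open subset $W\subset\mathcal A$ and a closed embedding of $W$ in an affine space. Let $S$ be the space of $n$-tuples $u=(u_1,\dots,u_n)$ of polynomials of degree at most $300$ on that affine space. (Any larger degree would also do.) Put $R=\dim S$ and
$$\mathcal Y=\{(y,u)\in W\times S: u(y)=0\}.$$
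Then $\mathcal Y$ is a vector bundle over $W$ and has dimension $R+1$. Let $\pi:\mathcal Y\to S$ be the projection, with fibres $Y_u$.

**Lemma 3.2.** *There is a dense open $U\subset S$ on which the sheaves $R^i\pi_!V$ are lisse, and such that for every $u\in U(\bar k)$:*

(i) *$Y_u$ is a smooth irreducible affine curve, and $Y_u\to\bar X$ is generically étale;*

(ii) *$\pi_1(Y_u)$ and $\pi_1(\bar X)$ have the same image in $GL(V)$;*

(iii) *the restriction $H^1(\bar{\mathcal A},V)\to H^1(Y_u,V)$ is injective.*

*Proof.* The sheaves $R^i\pi_!V$ are constructible, hence generically lisse. Every dense open subset of $\bar S$ contains one defined over $k$, so we may work over $\bar k$.

Consider the points $(y,u)\in\mathcal Y$ at which $du_1,\dots,du_n$ are independent on the tangent space of the fibre of $W\to X$. They form a non-empty open set, on which $\mathcal Y\to X\times S$ is étale. So $Y_u$ is étale over $\bar X$ at some point, for all $u$ in a dense open set.

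Let $\mathcal E$ be an extension on $\bar{\mathcal A}$ of a constant sheaf $\mathbb Q_\ell^b$ by $V$, whose $b$ extension classes form a basis of $H^1(\bar{\mathcal A},V)$. Let $\Pi$ be the image of $\pi_1(\bar{\mathcal A})$ in $GL(\mathcal E)$, and let $\Phi$ be as in Proposition 2.3(a). The maps
$$\pi_1(\bar W)\to\pi_1(\bar{\mathcal A})\to\pi_1(\bar X)$$
are surjective. Hence $\Pi/\Phi$ is the group of a connected étale cover $W'\to\bar W$.

Apply Proposition 2.4 to $W'$, mapped to affine space by the monomials of degree at most $300$. For $u$ in a dense open set, the inverse image of $Y_u$ in $W'$ is a smooth irreducible curve. This gives (i). It also shows that $\pi_1(Y_u)$ maps onto $\Pi/\Phi$, and so onto $\Pi$, which gives (ii). Every class in $H^1(\bar{\mathcal A},V)$ is inflated from $\Pi$, which gives (iii). ∎

Let $\mathcal H$ be the restriction of $R^1\pi_!V$ to $U$. It has weights $\le0$. We regard it as a representation of $\pi_1(U)$, and its stalk $\mathcal H_u$ at a closed point $u$ as a representation of $G_{k(u)}$.

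**Lemma 3.3.** *We have $\mu(\mathcal H)\le h(X)+\langle A,B\rangle$.*

*Proof.* For a subquotient $\mathcal F$ of $\mathcal H$, put $Q(\mathcal F)=H_c^{2R}(\bar U,\mathcal F)(R)$. This is the $G_k$-module of geometric coinvariants of $\mathcal F$.

We first show that $\mu(Q(\mathcal F))=\mu(\mathcal F)$. The module $H_c^{2R-1}(\bar U,\mathcal F)(R)$ has weights $\le-1$, so the long exact sequence shows that $\mu(Q(\mathcal F))$ is additive in $\mathcal F$. If $\mathcal F$ is irreducible, then $Q(\mathcal F)$ is either $0$ or $\mathcal F$, and the claim is clear. It follows in general by additivity.

Now let $\mathcal Y_U=\pi^{-1}(U)$. The Leray spectral sequence with compact supports for $\mathcal Y_U\to U$ gives an exact sequence
$$H_c^{2R-2}(\bar U,R^2\pi_!V)(R)\to Q(\mathcal H)\to H_c^{2R+1}(\bar{\mathcal Y}_U,V)(R).$$
The first term has weights at most $(2R-2)+1-2R=-1$. Hence $\mu(\mathcal H)\le h(\mathcal Y_U)$. By Lemma 3.1,
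$$h(\mathcal Y_U)=h(\mathcal Y)=h(W)=h(\mathcal A)\le h(X)+\langle A,B\rangle.\qquad∎$$

For a closed point $u\in U$, let $L_u$ be the function field of $Y_u$. The generic point of $Y_u$ defines a point $P_u\in A(L_u)$. The upper bound in the next proposition is a relative form of Tate's inequality [T] between algebraic and analytic ranks.

**Proposition 3.4.** *Let $u$ be a closed point of $U$. If $k$ is infinite, assume that $u\in U(k)$. Then $L_u/K$ is finite and separable, the map*
$$B(K)\oplus\operatorname{Hom}_K(A,B)\to B(L_u),\qquad(b,\varphi)\mapsto b+\varphi(P_u),$$
*is injective, and*
$$\operatorname{rk}B(L_u)-\operatorname{rk}B(K)\le\mu(\mathcal H_u)-h(X).$$

*Proof.* The first assertion follows from Lemma 3.2(i).

A pair $(b,\varphi)$ defines a section $b+\varphi$ of $\mathcal B$ over $\mathcal A$, and so a Kummer class in $H^1(\bar{\mathcal A},V)$. Suppose that $b+\varphi(P_u)=0$. Then the section vanishes on $Y_u$, and its class is zero by Lemma 3.2(iii). The restriction of this class to a geometric fibre of $\mathcal A\to X$ is $\pm V_\ell\varphi$. Hence $\varphi=0$, and then $b=0$.

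For the inequality, regard $Y_u$ as a $k$-scheme. Its cohomology $H^1_c(\bar Y_u,V)$ is induced from the $G_{k(u)}$-module $\mathcal H_u$. If $k$ is finite and $u$ has degree $m$, induction replaces each Frobenius eigenvalue by its $m$ distinct $m$-th roots. If $k$ is infinite, there is no induction. In both cases,
$$h(Y_u)=\mu(\mathcal H_u).\tag{3.1}$$

Choose a dense open $X_1\subset X$ whose inverse image $Y_1\subset Y_u$ is finite étale over $X_1$, and call this covering $f$. Write $f_*\mathbb Q_\ell=\mathbb Q_\ell\oplus\mathcal R$, where $\mathcal R$ is the kernel of the trace. Let $B^0$ be the kernel of the trace $B(L_u)\to B(K)$. Its rank is $\operatorname{rk}B(L_u)-\operatorname{rk}B(K)$.

Since $B(L_u)$ is finitely generated, the Kummer map embeds $B(L_u)\otimes\mathbb Q_\ell$ in
$$H^1(\pi_1(Y_1),V)=H^1(\pi_1(X_1),V\otimes f_*\mathbb Q_\ell).$$
It is compatible with traces, so it embeds $B^0\otimes\mathbb Q_\ell$ in $H^1(\pi_1(X_1),V\otimes\mathcal R)$. Consider the inflation–restriction sequence
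$$0\to H^1(G_k,M)\to H^1(\pi_1(X_1),V\otimes\mathcal R)\to H^1(\bar X_1,V\otimes\mathcal R)^{G_k},$$
where $M$ is the module of geometric invariants of $V\otimes\mathcal R$.

The first term vanishes. If $k$ is finite, this is because $M$ has weight $-1$. If $u\in U(k)$, then Lemma 3.2(ii) shows that $V\otimes f_*\mathbb Q_\ell$ and $V$ have geometric invariants of the same dimension, so $M=0$. Therefore
$$\operatorname{rk}B^0\le\mu\big(H^1(\bar X_1,V\otimes\mathcal R)\big)=h(Y_1)-h(X_1).$$
Lemma 3.1(a) and (3.1) complete the proof. ∎

It remains to find $u$ for which $\mu(\mathcal H_u)$ is not much larger than $\mu(\mathcal H)$.

## 4. Orthogonality and monodromy

In this section $k$ is finite, and coefficients are extended to $\bar{\mathbb Q}_\ell$. By Proposition 2.2(b), the weight zero quotient of $\mathcal H$ decomposes over $k$ as
$$\mathcal I\oplus\mathcal N,$$
where $\mathcal I$ is geometrically trivial and $\mathcal N$ has no geometric invariants.

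By Proposition 2.1 and Clifford theory, there is a finite extension $k_1/k$ over which $V$ is a direct sum of geometrically irreducible sheaves. Their number $s$ is at most $2g$. Over $k_1$ we get a corresponding decomposition $\mathcal N=\mathcal N_1\oplus\dots\oplus\mathcal N_s$.

Fix one summand of $V$. Twist it by a geometrically trivial sheaf of rank one, to obtain a sheaf $\mathcal V$ which is pure of weight $0$, and which is self-dual if it is geometrically self-dual. Put $\sigma=1$ if $\mathcal V$ is self-dual, and $\sigma=0$ otherwise.

Let $F$ be an extension of $k_1$ with $q$ elements, and let $a(y)$ be the trace of Frobenius on $\mathcal V$ at $y\in W(F)$. All limits below are taken as $q\to\infty$. The sheaf $\mathcal V$ remains geometrically irreducible on $W$, and $a$ is real when $\sigma=1$. So (2.1) gives the orthogonality relations
$$\frac1{q^{n+1}}\sum_{y\in W(F)}|a(y)|^2\to1,\qquad\frac1{q^{n+1}}\sum_{y\in W(F)}a(y)^2\to\sigma.\tag{4.1}$$
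For $u\in S(F)$, let $\xi_y(u)=1-q^{-n}$ if $u(y)=0$, and $\xi_y(u)=-q^{-n}$ otherwise. Put
$$Z(u)=q^{-1/2}\sum_{y\in W(F)}a(y)\,\xi_y(u).$$

**Lemma 4.1.** *The means of $Z$ and $Z^2$ over $U(F)$ tend to $0$ and $\sigma$. For $1\le j\le149$, the mean of $|Z|^{2j}$ over $U(F)$ tends to $j!$ if $\sigma=0$, and to $1\cdot3\cdots(2j-1)$ if $\sigma=1$.*

*Proof.* We first average over $S(F)$. Polynomials of degree at most $300$ take arbitrary values at any $300$ distinct points. Hence any $300$ of the random variables $\xi_y$ are independent. Each has mean zero, and for fixed $r\ge2$ its $r$-th moment is $q^{-n}+O(q^{-2n})$.

Expand the mean of $Z^i\bar Z^j$, where $i+j\le300$. Group the terms according to the partition of the $i+j$ factors given by equality of the points $y$. A partition with a block of size one contributes zero. A block of size $r\ge2$ contributes a factor
$$O(q^{-r/2}\,q^{-n}\,q^{n+1})=O(q^{1-r/2}).$$
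So only partitions into pairs survive in the limit. For these, the condition that different pairs have different points may be dropped, with an error $O(q^{-n-1})$.

By (4.1), a pair consisting of one $Z$ and one $\bar Z$ then contributes $1$, and any other pair contributes $\sigma$. Counting pairings gives the stated limits over $S(F)$. It also shows that the mean of $|Z|^{300}$ is bounded.

The complement of $U(F)$ is a proportion $O(1/q)$ of $S(F)$. By Hölder's inequality, it contributes $o(1)$ to every moment of order less than $300$. ∎

**Proposition 4.2.** *Each $\mathcal N_i$ has rank $N\ge8$. The identity component of its geometric monodromy group is $SL_N$, $SO_N$ or $Sp_N$, in the standard representation.*

*Proof.* Let $\mathcal V$ be the normalized $i$-th summand. Geometrically constant twists do not change geometric monodromy. We may therefore take $\mathcal N_i$ to be the part without geometric invariants of the weight zero quotient of $(R^1\pi_!\mathcal V)(1/2)$. Let $t$ be its trace function.

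For $u\in U(F)$, write $\bar u$ for a geometric point above $u$. The trace formula on the affine curve $Y_u$ reads
$$\sum_{y\in Y_u(F)}a(y)=\operatorname{Tr}\big(\operatorname{Frob}_F\mid H^2_c(Y_{\bar u},\mathcal V)\big)-\operatorname{Tr}\big(\operatorname{Frob}_F\mid H^1_c(Y_{\bar u},\mathcal V)\big).$$
By Lemma 3.2(ii), the first trace does not depend on $u$. Divide by $q^{1/2}$. In the second trace, the geometrically trivial part contributes a constant, and the lower weights contribute $O(q^{-1/2})$. Thus
$$t(u)=-Z(u)+c_F+O(q^{-1/2}),$$
uniformly in $u$, where $c_F$ is independent of $u$.

The mean of $t$ tends to zero by (2.1), and so does that of $Z$. Hence $c_F\to0$. It follows that $t^2$ and $|t|^{2j}$ have the limiting means given in Lemma 4.1.

We now read these limits through (2.1).

- The mean of $|t|^2$ tends to $1$, so $\mathcal N_i$ is geometrically irreducible.
- The mean of $t^2$ tends to $\sigma$. So if $\sigma=1$, the geometric monodromy group $G$ preserves a non-degenerate symmetric or alternating form.
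- Since $|t|\le N$, the case $j=134$ gives $N^{268}\ge134!>(134/e)^{134}>7^{268}$. So $N\ge8$.
- The case $j=4$ shows that $\dim\operatorname{End}_G(\mathcal N_i^{\otimes4})$ is $24$ if $\sigma=0$ and $105$ if $\sigma=1$.

The identity component of $G$ is semisimple, so the result follows from Proposition 2.5. ∎

We do not need to know how the different $\mathcal N_i$ are related to one another, or how Frobenius permutes them. The next argument applies to every coset of the connected monodromy group.

**Proposition 4.3.** *There is a closed point $u\in U$ with $\mu(\mathcal H_u)\le\mu(\mathcal H)+4g$.*

*Proof.* Let $H$ be the identity component of the geometric monodromy group of $\mathcal N$. It is semisimple. Choose a Borel subgroup of $H$ and a maximal torus in it, and let $\lambda:\mathbb G_m\to H$ be the sum of the positive coroots.

The image of $\lambda$ in the classical group acting on $\mathcal N_i$ is the sum of the positive coroots of that group. Its weights on the standard representation are
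$$N-1,\ N-3,\ \dots,\ 1-N,$$
except for $SO_N$ with $N$ even, where they are
$$N-2,\ \dots,\ 2,\ 0,\ 0,\ -2,\ \dots,\ 2-N.$$
Hence the subspace of $\mathcal N$ on which $\lambda$ has weight zero has dimension at most $2s\le4g$.

Let $\gamma\in\pi_1(U)$ map to the Frobenius of $k$. Its image in $GL(\mathcal N)$ normalizes $H$. Since Borel pairs are conjugate, some $\gamma_0\in\gamma H$ normalizes the chosen pair. Then $\gamma_0$ permutes the positive coroots, and so commutes with $\lambda$.

On the subspace where $\lambda$ has weight $w$, the element $\gamma_0\lambda(z)$ acts as $z^w\gamma_0$. For all but finitely many $z$, it therefore has the eigenvalue $1$ only on the weight zero subspace.

Call an element of $GL(\mathcal N)$ *good* if the multiplicity of $1$ in its characteristic polynomial is at most $4g$. This is a Zariski open condition, and we have just shown that $\gamma H$ contains a good element. The Zariski closure of the image of $\gamma\pi_1(\bar U)$ contains $\gamma H$. So some element of $\gamma\pi_1(\bar U)$ acts by a good element.

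Let $\nu\ge1$ be a common multiple of the orders of the roots of unity among the eigenvalues of Frobenius on $\mathcal I$. Consider the elements of $\pi_1(U)$ which have degree $1$ modulo $\nu$ and act on $\mathcal N$ by good elements. They form a non-empty open set, stable under conjugation. By Proposition 2.3(c), it contains the Frobenius of a closed point $u$.

The degree of $u$ is prime to $\nu$. Hence the multiplicity of $1$ on $\mathcal I_u$ is $\mu(\mathcal I)\le\mu(\mathcal H)$. On $\mathcal N_u$ it is at most $4g$, and the part of $\mathcal H_u$ of negative weight contributes nothing. ∎

## 5. The isogeny theorem

**Theorem 5.1.** *Let $K$ be finitely generated and of positive transcendence degree over its prime field. Let $A$ and $B$ be abelian varieties over $K$. Then there are a finite separable extension $L/K$ and a point $P\in A(L)$ such that*
$$B(K)\oplus\operatorname{Hom}_K(A,B)\to B(L),\qquad(b,\varphi)\mapsto b+\varphi(P),$$
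*is injective. Its cokernel has rank at most $4\dim B$ if $K$ is a global function field, and is finite otherwise.*

*Proof.* If $A=0$, take $L=K$. Otherwise use the construction of §3.

If $k$ is infinite, apply Proposition 2.3(b) to the image of $\pi_1(U)$ in $GL(\mathcal H)$. This gives $u\in U(k)$ with $\mu(\mathcal H_u)=\mu(\mathcal H)$. If $k$ is finite, take $u$ from Proposition 4.3. Put $\varepsilon=0$ in the first case and $\varepsilon=4g$ in the second. By Lemma 3.3,
$$\mu(\mathcal H_u)\le h(X)+\langle A,B\rangle+\varepsilon.\tag{5.1}$$
Take $L=L_u$ and $P=P_u$. By Proposition 3.4, the map is injective and
$$\operatorname{rk}B(L)\le\operatorname{rk}B(K)+\langle A,B\rangle+\varepsilon.\qquad∎$$

**Theorem 5.2.** *Let $K$ be an infinite finitely generated field which is not a number field. Let $A$ and $B$ be abelian varieties over $K$. The following are equivalent.*

(i) *$A$ is isogenous over $K$ to an abelian subvariety of $B$.*

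(ii) *$\operatorname{rk}A(L)-\operatorname{rk}B(L)$ is bounded above as $L$ runs through the finite separable extensions of $K$.*

*In particular, if $|\operatorname{rk}A(L)-\operatorname{rk}B(L)|$ is bounded, then $A$ and $B$ are isogenous over $K$.*

*Proof.* Clearly (i) implies (ii). Assume (ii). Let $C$ be a simple abelian variety over $K$ and $m$ a positive integer. Apply Theorem 5.1 to the pair $(C^m,A\times B)$. The resulting map is the direct sum of the maps for $A$ and for $B$. Hence, with $c=4\dim(A\times B)$,
$$\operatorname{rk}A(L)\ge m\langle C,A\rangle,\qquad\operatorname{rk}B(L)\le\operatorname{rk}B(K)+m\langle C,B\rangle+c.$$
Letting $m\to\infty$, we obtain $\langle C,A\rangle\le\langle C,B\rangle$.

By Poincaré's reducibility theorem and the orthogonality of non-isogenous simple factors, $\langle C,A\rangle/\langle C,C\rangle$ is the multiplicity of $C$ in $A$. So every simple factor occurs in $B$ at least as often as in $A$. This is (i). The last assertion follows by symmetry. ∎

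In fact, the ranks of distinct simple abelian varieties can be made to grow independently.

**Corollary 5.3.** *Let $K$ be as above. Let $A_1,\dots,A_r$ be pairwise non-isogenous simple abelian varieties over $K$, and let $m_1,\dots,m_r\ge0$ be integers. There is a finite separable extension $L/K$ such that*
$$\operatorname{rk}A_i(L)=\operatorname{rk}A_i(K)+m_i\operatorname{rk}\operatorname{End}_K(A_i)+\varepsilon_i\qquad(1\le i\le r),$$
*where $\varepsilon_i\ge0$ and $\sum\varepsilon_i\le4\sum\dim A_i$. If $K$ is not a global function field, then all the $\varepsilon_i$ are zero.*

*Proof.* Apply Theorem 5.1 to $\prod A_i^{m_i}$ and $\prod A_i$. ∎

Over a global function field, the argument also applies to the analytic rank $r_{\rm an}(B/L)$, the order of vanishing at $s=1$ of the $L$-function of $B$ over $L$. The Birch–Swinnerton-Dyer conjecture is not needed.

**Corollary 5.4.** *If $K$ is a global function field, Theorem 5.2 remains true with analytic ranks in place of Mordell–Weil ranks.*

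*Proof.* Condition (i) implies the analytic form of (ii), since analytic ranks are additive, non-negative and invariant under isogeny.

For the converse, let $k$ have $q$ elements. Up to finitely many Euler factors, which have neither a zero nor a pole at $s=1$, the $L$-function of $B$ over $L_u$ is
$$\frac{\det\big(1-q^{1-s}\operatorname{Frob}\mid H^1_c(\bar Y_u,V)\big)}{\det\big(1-q^{1-s}\operatorname{Frob}\mid H^2_c(\bar Y_u,V)\big)}.$$
Since $H^2_c$ has weight $1$, we get $r_{\rm an}(B/L_u)=h(Y_u)$. Similarly, $r_{\rm an}(B/K)=h(X)$.

Apply (3.1) and (5.1) to the pair $(C^m,A\times B)$. With $c$ as before, we find
$$r_{\rm an}(A/L)+r_{\rm an}(B/L)\le r_{\rm an}(A\times B/K)+m\langle C,A\rangle+m\langle C,B\rangle+c.$$
By Tate's inequality [T], $r_{\rm an}(A/L)\ge\operatorname{rk}A(L)\ge m\langle C,A\rangle$. Hence
$$r_{\rm an}(B/L)\le r_{\rm an}(A\times B/K)+m\langle C,B\rangle+c,$$
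and we finish as in Theorem 5.2. ∎

## 6. Concluding remarks

The term $4\dim B$ arises from the zero weights in Proposition 4.3. Root numbers can force central zeros, so one should not expect the method always to give an error of zero. We have not tried to find the best constant.

When $k$ is finite, our extensions may enlarge the field of constants. It would be interesting to know whether extensions with the same constant field suffice. The classification of finite simple groups enters only in this case, through Proposition 2.5.

Over a number field, it is still easy to make the rank of $A$ large. What is missing is an upper bound for the rank of $B$ over the same fields, and we know of no substitute there for the sheaf $\mathcal H$. The proof of Theorem 5.2 shows that much less than Theorem 5.1 would do. It would suffice to find, for each simple $C$, a sequence of fields $L_m$ such that
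$$\frac{\operatorname{rk}A(L_m)}m\to\langle C,A\rangle,\qquad\frac{\operatorname{rk}B(L_m)}m\to\langle C,B\rangle.$$
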